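\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\np}{\mathrm{np}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ND}{N}

\title{Sharp Precision Bounds for\\ Nonparanormal Adjusted Marginal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparanormal adjusted marginal inference links the outcome of a randomized
trial to baseline covariates by a Gaussian copula and thereby adjusts a marginal
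treatment effect without changing its meaning. The resulting gain in precision
has been derived for Cohen's $d$ with one covariate. For odds and hazard ratios,
the evidence comes from simulations.

We prove that the ratio of adjusted to unadjusted asymptotic variance lies between
$1-R^2$ and $1$, where $R^2$ is the latent coefficient of determination. This
holds for every link, basis, allocation ratio and number of covariates, and for
continuous, discrete and independently censored outcomes. The lower bound is sharp.
For Cohen's $d$, odds ratios and hazard ratios the ratio is strictly below one
whenever $R>0$. We also give exact variance formulas.

With continuous covariates, the variance strictly decreases in $R$ if the outcome
is continuous and uncensored, if the covariates are normal, or under the null
hypothesis. Counterexamples show that this fails in general: a stronger prognostic
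variable can yield a less precise odds ratio.
\end{abstract}

\noindent\emph{Keywords}: covariate adjustment, efficient information, Gaussian
copula, marginal effect, transformation model.

\section{Introduction}

Anyone planning a randomized trial would like to know how many patients a
prognostic variable is worth. For a difference in means the answer is classical:
analysis of covariance multiplies the required sample size by $1-R^2$
\citep{Borm2007,Siegfried2023}. For standardized differences, odds ratios and
hazard ratios, conditioning on covariates changes the estimand, so other forms of
adjustment are needed.

One line of work augments an unadjusted estimating function by a function of the
covariates \citep{Tsiatis2008,Zhang2008,Lu2008}. Suitable versions cannot lose
precision asymptotically \citep{Ye2024}. Another is the nonparanormal adjusted
marginal inference (NAMI) of \citet{Dandl2025}, which keeps a marginal
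transformation model for the outcome and attaches the covariates by a Gaussian
copula. Their main theoretical result, Lemma~2, concerns Cohen's $d=\tau$ in a
balanced trial of size $N$ with one normal covariate. In our notation it reads
\begin{equation}\label{eq:source}
N\,\mathrm{SE}^2=4(1-R^2)+\tau^2/2 .
\end{equation}
\citet{WH2026} let the copula depend on the treatment arm. They derived the
variance of Cohen's $d$ with a single covariate in that model and showed that
adjustment is never worse. \citet{WBD2026} added a randomization test. All three
papers study odds and hazard ratios empirically.

Equation~\eqref{eq:source} suggests three general statements: a prognostic
covariate always helps, it never helps more than in the analysis of covariance,
and it helps more when it is stronger. We examine each for the whole NAMI family.
The second is true without exception. The first is true for all the outcome models
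of \citet{Dandl2025}, with covariates of any type, but has an exception outside
them. The third is true under each of three conditions and false in general.

Some ingredients are known. That additional data cannot reduce efficient
information is standard, and we use the augmentation device of
\citet{Tsiatis2008} and \citet{Zhang2008} for part of the first statement.
Information calculations in Gaussian copula models go back to
\citet{KW1997}; see also \citet{Hoff2014} and \citet{Segers2014}. There the target
is the correlation, whereas ours belongs to a margin. Gains from a copula for
marginal parameters were studied by \citet{Chen2006}, \citet{PS2009} and
\citet{Medovikov2024}. To our knowledge, the sharp bound, the general variance
formulas and the results on monotonicity below are new.

Section~\ref{sec:main} states the results and specializes them to continuous,
binary and survival outcomes. Section~\ref{sec:appl} compares them with published
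analyses. Proofs are in Appendices~\ref{app:proofs} and~\ref{app:counter}.

\section{Precision of adjusted marginal inference}\label{sec:main}

Treatment $W\in\{0,1\}$ is randomized with $\pi_w=\Prob(W=w)>0$. We observe an
outcome $Y$ and covariates $X=(X_1,\dots,X_{J-1})$, each covariate continuous or
ordinal. The model is assumed to be correctly specified throughout.

\subsection{Marginal and multivariate transformation models}

The marginal models are
\[
\Prob(Y\le y\mid W=w)=G\bigl(h(y)-\tau w\bigr),\qquad
\Prob(X_j\le x)=\Phi\bigl(h_j(x)\bigr),
\]
where $G$ has a positive, absolutely continuous, log-concave density $g$ on $\RR$.
The copula is described by a latent vector $(U,Z)\sim\ND_J(0,\Sigma)$ that is
independent of $W$. A continuous covariate reveals $U_j=h_j(X_j)$, and an ordinal
one reveals an interval containing $U_j$. The outcome is derived from
\[
T=t(Z)+\tau W,\qquad t=G^{-1}\circ\Phi .
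\]
We write the correlation matrix as
\[
\Sigma=\begin{pmatrix}\Gamma&Rr\\ Rr^\top&1\end{pmatrix},\qquad
r^\top\Gamma^{-1}r=1,\qquad 0\le R<1,
\]
and put $\beta=\Gamma^{-1}r$, $\sigma^2=1-R^2$ and $\lambda=R/\sigma$. The
prognostic score $\eta=\beta^\top U$ is standard normal, and
$Z\mid U\sim\ND(R\eta,\sigma^2)$. Thus $R^2$ is the coefficient of determination
of \citet{Dandl2025}. When we vary $R$, everything else stays fixed.

All outcome types are covered by one observation scheme. Let $\cC\subseteq\RR$ be a
possibly random finite union of closed intervals, single points allowed. It is
noninformative and independent of $(U,Z)$ given $W$. If $T\in\cC$ we record
$T=h(Y)$, and otherwise we record the component of $\RR\setminus\cC$ that contains
$T$. An \emph{exact} outcome has $\cC=\RR$. A binary or ordinal outcome has a fixed
finite $\cC$, right-censoring corresponds to $\cC=(-\infty,C]$, and
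interval-censoring to a random finite $\cC$. We let $O$ consist of $W$, $\cC$ and
this record; including $\cC$ does not alter any score.

\subsection{Parameterization and information}

A \emph{direction} $(\dot\tau,b,u,\dot\Sigma)$ perturbs the parameters to
\[
\tau+\epsilon\dot\tau,\qquad h+\epsilon\,b\circ h,\qquad
h_j+\epsilon\,u_j\circ h_j,\qquad \Sigma+\epsilon\dot\Sigma .
\]
Here $\dot\Sigma$ is symmetric with zero diagonal, and $b\in\cB$, $u_j\in\cU_j$ for
linear spaces that contain the affine functions. This is automatic when a
transformation is a linear combination of basis functions including an intercept.
We call a covariate \emph{normal} if it is continuous and $\cU_j$ contains only
affine functions. A margin is \emph{unrestricted} if its space contains all smooth
compactly supported functions. Discrete variables have free cut points, so their
margins are unrestricted.

In arm $w$, a direction moves the latent normal value $z$ of the outcome at the rate
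\begin{equation}\label{eq:v}
v_w(z)=\kappa(z)\bigl\{b(t(z)+\tau w)-\dot\tau w\bigr\},\qquad
\kappa=\frac{g\circ t}{\phi}.
\end{equation}
Let $\HH$ be the space of locally absolutely continuous $v$ with
$\E v^2+\E v'^2<\infty$, where a function without an argument is evaluated at a
standard normal variable. Put $\delta v(z)=zv(z)-v'(z)$. We make the usual
regularity assumption that the paths above are differentiable in quadratic mean,
with $v_w,u_j\in\HH$. The location score of the link is
$s=\delta\kappa=-(g'/g)\circ t$. We write $I_G=\E s^2$ and $K_G=\E\kappa^2$.

Let $S$ be the score of a direction for the latent data. The score of a coarsening
is the conditional expectation of $S$ \citep[Section~25.5.2]{vdV1998}. The adjusted
and unadjusted efficient informations are therefore
\[
I=\inf_{\dot\tau=1}\E\bigl[\E(S\mid X,O)^2\bigr],\qquad
I_0=\inf_{\dot\tau=1}\E\bigl[\E(S\mid O)^2\bigr].
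\]
We assume $I_0>0$ and put $V=1/I$ and $V_0=1/I_0$. For finite bases, $V$ is the
entry for $\tau$ of the inverse Fisher information, so $\sqrt{V/N}$ is the standard
error in~\eqref{eq:source}. For infinite-dimensional spaces, $V$ is the
semiparametric variance bound.

\subsection{General results}

\begin{thm}\label{thm:bounds}
For every link, basis, allocation ratio and observation scheme, and for any number
of continuous or ordinal covariates, the following hold.
\begin{enumerate}
\item[(a)] We have
\[
(1-R^2)\,V_0\;\le\;V\;\le\;V_0 .
\]
If $R>0$, equality on the left requires $\tau=0$ and $\Prob(\cC=\RR)>0$.
\item[(b)] If $R>0$, then $V<V_0$ for exact outcomes, for binary and ordinal
outcomes, and for right-censored outcomes under proportional hazards. In all other
cases, $V<V_0$ as soon as $\Cov(U_j,Z)\ne0$ for one continuous covariate.
\item[(c)] If $G=\Phi$ and the covariates are continuous, then
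$V\le V_0-R^2/(\pi_0\pi_1)$.
\end{enumerate}
The two inequalities in (a) remain true if the last row and column of $\Sigma$
depend on the arm, with $R$ the larger of the two multiple correlations.
\end{thm}

The last sentence extends the conclusion of \citet{WH2026} to all effect measures
and adds the opposite bound. The left inequality in (a) is attained by Cohen's $d$
at $\tau=0$, and (c) is attained by Cohen's $d$ at every $\tau$; see~\eqref{eq:cohen}.

Power against local alternatives is governed by the variance at $\tau=0$. We speak
of the \emph{null case} if $\tau=0$ and $\cC$ is independent of $W$. Define
\begin{equation}\label{eq:A}
Av=-\delta v(Z)+\lambda\,v(Z)\,\xi,\qquad \xi=(\eta-RZ)/\sigma .
\end{equation}
The variable $\xi$ is standard normal and independent of $Z$.

\begin{lem}\label{lem:null}
In the null case, $I=\pi_0\pi_1\,\E[\E(A\kappa\mid X,O)^2]$, whatever the bases.
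For an exact outcome and continuous covariates,
$I=\pi_0\pi_1(I_G+\lambda^2K_G)$.
\end{lem}

Up to sign, $\E(A\kappa\mid X,O)$ is the score residual used by \citet{WBD2026}.
For exact outcomes we can also treat arbitrary $\tau$. Let $H_m$ be the orthonormal
Hermite polynomials and $[v]_m=\E[vH_m]$.

\begin{thm}\label{thm:exact}
For an exact outcome and continuous covariates,
\begin{equation}\label{eq:exact}
I=\inf_{b\in\cB}\Bigl\{\sum_{w}\pi_w\E(\delta v_w)^2
+\lambda^2\pi_0\pi_1\E(v_1-v_0)^2+\Psi(\pi_0v_0+\pi_1v_1)\Bigr\},
\end{equation}
with $\dot\tau=1$ in~\eqref{eq:v}. Here $\Psi$ is the nonnegative quadratic form
in~\eqref{eq:Psi}, which vanishes on affine functions. In the following cases
$\Psi(v)=\sum_{m\ge2}\gamma_m[v]_m^2$:
\[
\gamma_m=\begin{cases}
\lambda^2&\text{for normal covariates},\\[2pt]
1/(M_m^{-1})_{JJ}-m-1&\text{for unrestricted margins},\\[2pt]
\lambda^2\bigl\{1-R^{2m}/(1+m\sigma^2)\bigr\}&\text{for one unrestricted margin},
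\end{cases}
\]
where $(M_m)_{ij}=(\Sigma^{-1})_{ij}(\Sigma_{ij})^m+m\,1\{i=j\}$. If $s\in\HH$, then
for every $\tau$ and every basis,
\begin{equation}\label{eq:gain}
V_0-V\;\ge\;\frac1{\pi_0\pi_1}\cdot\frac{\lambda^2}{\lambda^2I_G+\E s'^2}.
\end{equation}
\end{thm}

The first term in~\eqref{eq:exact} is the unadjusted information, and the other two
are contributed by the covariates. In general $V$ depends on more than $R$, but its
range is determined by trials with one covariate. Keep the outcome model fixed. Let
$V^\lin(R)$ and $V^\np(R)$ be the variances for a single continuous covariate with
correlation $R$ whose margin is normal or unrestricted, respectively.

\begin{thm}\label{thm:mono}
Let all covariates be continuous, and let the outcome be of any type.
\begin{enumerate}
\item[(a)] $V^\lin(R)\le V\le V^\np(R)$. For normal covariates, and in the null
case, $V=V^\lin(R)$.
\item[(b)] $V$ is strictly decreasing in $R\in[0,1)$ if the outcome is exact, if the
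covariates are normal, or in the null case.
\end{enumerate}
\end{thm}

\subsection{Specific model applications}

\paragraph{Continuous outcome}
If $\cB$ contains only affine functions, the marginal model is a location-scale
model and the minimization in~\eqref{eq:exact} can be carried out.

\begin{cor}\label{cor:ls}
For an exact outcome, affine $\cB$ and continuous covariates,
\[
V=\frac1{\pi_0\pi_1(I_G+\lambda^2K_G)}+\frac{\tau^2}{L},\qquad
L=\min_{\alpha\in\RR}\Bigl[\E\bigl\{\delta\bigl(\kappa\,(\alpha+t)\bigr)\bigr\}^2
+\Psi\bigl(\kappa\,(\alpha+t)\bigr)\Bigr].
\]
In particular, for Cohen's $d$,
\begin{equation}\label{eq:cohen}
V=\frac{1-R^2}{\pi_0\pi_1}+\frac{\tau^2}{2}.
\end{equation}
\end{cor}

Thus~\eqref{eq:source} extends to any allocation ratio and any number of continuous
covariates, and there is no first-order price for estimating their margins. For
other links, Lemma~\ref{lem:null} gives $V/V_0=1/(1+\lambda^2K_G/I_G)$ at $\tau=0$.
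Since $I_G=K_G+\E\kappa'^2$, this equals $1-R^2$ for $R>0$ only if $G$ is normal.
For the logit link, quadrature gives $K_G/I_G\approx0.97$.

\paragraph{Binary and ordinal outcome}
By Theorem~\ref{thm:bounds}, every prognostic covariate improves a marginal odds
ratio, and the factor $1-R^2$ is never reached. Let
$\iota=\phi^2/\{\Phi(1-\Phi)\}$. For a binary outcome with latent threshold $c$ and
continuous covariates, Lemma~\ref{lem:null} and~\eqref{eq:cell} below give, at
$\tau=0$,
\begin{equation}\label{eq:binary}
\frac V{V_0}=\frac{(1-R^2)\,\iota(c)}{\E\,\iota\bigl((c-R\eta)/\sigma\bigr)} .
\end{equation}

\paragraph{Survival outcome}
Proportional hazards correspond to $G(x)=1-\exp(-e^x)$, for which $I_G=1$ and
$K_G\approx0.91$. Without censoring, Corollary~\ref{cor:ls} covers the Weibull model
and Theorem~\ref{thm:exact} the Cox model. Under right-censoring, let $c$ be the
finite censoring time on the scale of $Z$ and put $y=(c-R\eta)/\sigma$. In the null
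case with continuous covariates,
\[
\frac{I}{\pi_0\pi_1}=\E\Bigl[1\{Z\le c\}\bigl\{s(Z)^2+\lambda^2\kappa(Z)^2\bigr\}\Bigr]
+\E\Bigl[\frac{\kappa(c)^2\phi(y)^2}{\sigma^2\{1-\Phi(y)\}}\Bigr].
\]

\subsection{Limits of the results}

The restrictions in Theorems~\ref{thm:bounds}(b) and~\ref{thm:mono}(b) cannot simply
be removed.

\begin{thm}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item[(a)] For every $R\in(0,1)$ there is a trial with a right-censored normal
outcome and a binary covariate in which $V=V_0$.
\end{enumerate}
In each of the following settings there is a trial with one covariate such that
$V(R_1)<V(R_2)$ for some $0<R_1<R_2<1$:
\begin{enumerate}
\item[(b)] exact outcome, binary covariate, $\tau=0$;
\item[(c)] binary outcome with logit link, binary covariate, $\tau=0$;
\item[(d)] binary outcome with logit link, $\tau\neq0$, and a continuous covariate
whose margin is unrestricted or has a suitable basis of dimension three.
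\end{enumerate}
\end{thm}

In (c), a median split that tracks the latent outcome closely is nearly constant
among patients with a rare event, and so says little about their threshold. In (d),
a nearly perfect covariate moves the difficulty from the margin of $Y$ to the
equally unknown margin of $X$.

\section{Applications}\label{sec:appl}

We compare the formulas with numbers reported by \citet{Dandl2025}. These plug-in
comparisons are illustrations only.

\paragraph{Continuous outcome}
The Chloramine study has $N=80$, $\widehat\tau\approx0$ and $\widehat R^2=0.390$.
Baseline weight was transformed by a Bernstein polynomial, which~\eqref{eq:source}
does not cover but~\eqref{eq:cohen} does. The formula yields the reported standard
error $0.175$.

\paragraph{Binary outcome}
For $c=0$ and $R=0.3$, $0.6$, $0.9$, the ratio~\eqref{eq:binary} is approximately
$0.94$, $0.76$, $0.39$. An unadjusted power of $0.60$ then becomes about $0.63$,
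$0.72$, $0.94$. The simulated values with one covariate were $0.625$, $0.724$,
$0.944$. In the rectal cancer trial $\widehat R^2=0.030$, so
Theorem~\ref{thm:bounds} limits the reduction of the standard error to about
$1.5\%$. Essentially none was observed.

\paragraph{Survival outcome}
For the fruit flies, $1-\widehat R^2=0.33$. The squared ratio of the lengths of the
adjusted and unadjusted intervals is $0.58$, which lies within the bounds.

\section{Discussion}

The factor $1-R^2$ is a limit for every NAMI analysis, and it is too optimistic for
binary outcomes, ordinal outcomes and nonzero effects. With continuous covariates,
$V^\np(R)$ is the least favorable variance compatible with a given $R$. It can
therefore be used for planning without specifying the number, margins or mutual
correlations of the covariates.

The results are first-order statements in a correct model. They do not address
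copula misspecification, censoring that depends on covariates, or the small-sample
size distortions reported by \citet{Dandl2025}. For infinite-dimensional bases we
compute information bounds and do not construct estimators attaining them. The
example in Theorem~\ref{thm:counter}(b) uses a nonstandard link, and the one in (d)
uses unequal allocation. We have not decided whether monotonicity holds in those two
settings for the standard links and for balanced trials, respectively.

\appendix

\section{Derivation of standard errors}\label{app:proofs}

\subsection{Scores and influence functions}

We use standard Gaussian calculus \citep[Chapter~1]{Nualart2006}. For a standard
normal pair with correlation $\rho$, Mehler's formula states that
$\E[H_m(Z_1)\mid Z_2]=\rho^mH_m(Z_2)$. Moreover $H_m'=\sqrt m\,H_{m-1}$ and
$\delta H_m=\sqrt{m+1}\,H_{m+1}$. Hence $\delta$ maps $\HH$ bijectively onto the
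centered square-integrable functions, and for $v,f\in\HH$,
\begin{equation}\label{eq:delta}
\E(\delta v)^2=\E v^2+\E v'^2,\qquad \E[f\,\delta v]=\E[f'v],\qquad
v(c)\phi(c)=\int_c^\infty\delta v(z)\,\phi(z)\,dz .
\end{equation}
Write $\mathbf Z=(U,Z)$. For a vector $f$ whose $j$th entry is a function
$f_j\in\HH$ of the $j$th coordinate, put $\sS f=\sum_jf_j'-f^\top\Sigma^{-1}\mathbf Z$.
One and two integrations by parts give, for polynomials $P$,
\begin{equation}\label{eq:div}
\E[P\,\sS f]=-\E[f^\top\nabla P],\qquad
\E[\sS f\;\sS\tilde f]=\E[f^\top\Sigma^{-1}\tilde f]+\sum_j\E[f_j'\tilde f_j'].
\end{equation}

Differentiating the latent log-density shows that $S$ is $\sS(u,v_W)$ plus the
normal score of $\dot\Sigma$. We have $\sS(0,v)=Av$ with $A$ as in~\eqref{eq:A}, and
\[
Bu:=\sS(u,0)=\sum_ju_j'(U_j)-u(U)^\top\Gamma^{-1}U
+\beta^\top u(U)\,R(Z-R\eta)/\sigma^2 .
\]
Let $\cQ$ be the space of polynomials $q(U,Z)$ of degree at most two with
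$\E[q\mid Z]=0$. These are the scores of all changes of the normal mean and
covariance that leave the law of $Z$ fixed. They are generated by affine $u_j$
together with $\dot\Sigma$. So the latent scores are exactly
\begin{equation}\label{eq:score}
S=Av_W+Bu+q,\qquad b\in\cB,\quad u_j\in\cU_j,\quad q\in\cQ .
\end{equation}
The conditional means of $S$ are the scores of the margins. Thus
$\E(S\mid Z,W)=-\delta v_W(Z)$, and $\E(S\mid U,W)$ does not depend on $W$. If
$p(z\mid\eta)$ denotes the $\ND(R\eta,\sigma^2)$ density, then
$Av=\partial_z(vp)/p$. For almost all $\eta$, therefore,
\begin{equation}\label{eq:cell}
\int_{c_1}^{c_2}Av\;p(z\mid\eta)\,dz=\bigl[v(z)p(z\mid\eta)\bigr]_{c_1}^{c_2},
\end{equation}
where infinite endpoints contribute zero.

The observed scores with $\dot\tau=1$ form an affine set. Along a minimizing
sequence they converge in $L^2$ to the efficient score $S^*$, which satisfies
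$\E S^{*2}=I$ and $\E[S^*S]=I\dot\tau$ for all directions. Call a function
$\tilde\varphi$ of the data an influence function if $\E[\tilde\varphi S]=\dot\tau$
for all directions. By the Cauchy--Schwarz inequality, $V\le\E\tilde\varphi^2$.
The same statements hold without covariates. We write $\varphi$ for $V_0$ times the
unadjusted efficient score. It is a function of $O$ with $\E\varphi^2=V_0$,
$\E(\varphi\mid W,\cC)=0$ and $\E[\varphi S]=\dot\tau$.

\subsection{Proof of Theorem~\ref{thm:bounds}}

\paragraph{Part (a)}
Since $\varphi$ is an influence function, $V\le V_0$.

For the other bound, take a direction with $u=0$ and $q=0$, and condition on
$(W,\cC)$. Write $v=v_W$ and $\cC'=\{z:t(z)+\tau W\in\cC\}$. Define $\tilde v\in\HH$
by $\delta\tilde v(Z)=\E(\delta v(Z)\mid O)$. That is, $\delta\tilde v$ equals
$\delta v$ on $\cC'$ and equals its average on each component of the complement.
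For $c\in\cC'$, the half-line $(c,\infty)$ splits no component, so the last identity
in~\eqref{eq:delta} gives $\tilde v(c)=v(c)$.

Consequently $A(v-\tilde v)=0$ almost surely on $\{Z\in\cC'\}$. By~\eqref{eq:cell},
it also integrates to zero over each component. Hence
$\E(Av\mid U,O)=\E(A\tilde v\mid U,O)$. Jensen's inequality and~\eqref{eq:A} now give
\begin{equation}\label{eq:key}
\E\bigl[\E(Av\mid X,O)^2\bigr]\le\E(A\tilde v)^2
=\E(\delta\tilde v)^2+\lambda^2\E\tilde v^2
=(1+\lambda^2)\E(\delta\tilde v)^2-\lambda^2\E\tilde v'^2 .
\end{equation}
Here $-\delta\tilde v(Z)$ is the unadjusted score. Write $\varphi=-\delta\psi(Z)$,
where $\psi\in\HH$ depends on $(W,\cC)$. Average~\eqref{eq:key} over $(W,\cC)$ and
pass to the limit along a minimizing sequence for $I_0$. This yields
\[
I\le(1+\lambda^2)I_0-\lambda^2I_0^2\,\E\psi'^2 .
\]
As $1+\lambda^2=1/(1-R^2)$, the bound follows. Both arguments also work with
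arm-specific correlations, since~\eqref{eq:key} is applied within each arm.

Suppose that $R>0$ and equality holds on the left. Then $\psi'=0$, so
$\varphi=\alpha Z$ with $\alpha=\alpha(W,\cC)$. Because $\varphi$ is a function of
$O$, $\alpha$ vanishes unless $\cC=\RR$. Hence $\Prob(\cC=\RR)>0$. The identity
$\E[\varphi S]=\dot\tau$ becomes $-\E[\alpha v_W(Z)]=\dot\tau$. The directions
$(\dot\tau,b)=(1,0)$, $(0,1)$ and $(0,\mathrm{id})$ give
\[
\E[\alpha W]\,\E\kappa=1,\qquad \E\alpha=0,\qquad
\E\alpha\;\E[\kappa t]+\tau\,\E[\alpha W]\,\E\kappa=0 .
\]
Thus $\tau=0$.

\paragraph{Part (c) and continuous covariates in (b)}
Put $D(z)=\E(\varphi\mid Z=z,W=1)-\E(\varphi\mid Z=z,W=0)$. The direction
$(\dot\tau,b)=(1,\pi_1)$ has $\E(S\mid Z,W)=(W-\pi_1)s(Z)$. Therefore
\begin{equation}\label{eq:Ds}
\E[\varphi\,(W-\pi_1)s(Z)]=\pi_0\pi_1\E[Ds]=1,
\end{equation}
and in particular $D\neq0$.

For square-integrable $m$, the function $\varphi-(W-\pi_1)m(X)$ is an influence
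function, because $\E(S\mid U,W)$ does not depend on $W$. Choosing
$m(X)=\E(D(Z)\mid X)$ gives
\begin{equation}\label{eq:aug}
V\le V_0-\pi_0\pi_1\,\E\bigl[\E(D(Z)\mid X)^2\bigr].
\end{equation}
If $X_j$ is continuous and $\rho=\Cov(U_j,Z)\neq0$, then
$\E(D(Z)\mid U_j)=\sum_m\rho^m[D]_mH_m(U_j)\neq0$, so $V<V_0$. If $G=\Phi$, then
$s(z)=z$ and~\eqref{eq:Ds} gives $\E[D(Z)\eta]=R/(\pi_0\pi_1)$. For continuous
covariates, $\eta$ is a function of $X$, and (c) follows from~\eqref{eq:aug}.

\paragraph{Arbitrary covariates in (b)}
Since $R>0$, some $\rho=\Cov(U_j,Z)$ is nonzero. After a reflection we may take
$\rho>0$. Choose $d$ such that $\tilde X=1\{U_j>d\}$ is a function of $X_j$, and put
\[
f(z)=\Prob(\tilde X=1\mid Z=z)=\Phi\bigl((\rho z-d)/\sqrt{1-\rho^2}\bigr).
\]

\emph{Binary and ordinal outcomes.} Let $\theta_1<\dots<\theta_{K-1}$ be the cut
points and $p_{wk}$ the category probabilities. Put $g_{wk}=g(\theta_k-\tau w)$ and
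$g_{w0}=g_{wK}=0$. With $x_k=b(\theta_k)$ and $\dot\tau=1$, the unadjusted
information is $\sum_w\pi_w(x-w\mathbf1)^\top N_w(x-w\mathbf1)$, where
\[
x^\top N_wx=\sum_{k=1}^K(g_{wk}x_k-g_{w,k-1}x_{k-1})^2/p_{wk}.
\]
The matrix $N_w$ is positive definite with nonpositive off-diagonal entries.
Log-concavity of $g$ makes $g\circ G^{-1}$ concave, and so
\[
(N_w\mathbf1)_k=g_{wk}\Bigl\{\frac{g_{wk}-g_{w,k-1}}{p_{wk}}
-\frac{g_{w,k+1}-g_{wk}}{p_{w,k+1}}\Bigr\}\ge0 .
\]
A symmetric positive definite matrix with nonpositive off-diagonal entries has an
entrywise nonnegative inverse \citep[Chapter~6]{BP1994}. With
$N_*=\pi_0N_0+\pi_1N_1$, the minimizer therefore satisfies
$x=\pi_1N_*^{-1}N_1\mathbf1\ge0$ and $\mathbf1-x=\pi_0N_*^{-1}N_0\mathbf1\ge0$.
Let $\bar f_{wk}$ be the mean of $f(Z)$ in category $k$ of arm $w$, which is strictly
increasing in $k$. Summation by parts gives
\[
\E[Df]=V_0\sum_{k=1}^{K-1}\bigl\{g_{1k}(1-x_k)(\bar f_{1,k+1}-\bar f_{1k})
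+g_{0k}x_k(\bar f_{0,k+1}-\bar f_{0k})\bigr\}>0 .
\]
Thus $\E[D(Z)\tilde X]\neq0$, and~\eqref{eq:aug} gives $V<V_0$.

\emph{A consequence of $V=V_0$.} For the two remaining cases, suppose that $V=V_0$
and take a minimizing sequence for $I$, with scores $S_n$. Since
$\E[\E(S_n\mid O)^2]\ge I_0=I$, we have, in $L^2$,
\[
\E(S_n\mid O)\to I_0\varphi,\qquad \E(S_n\mid X,O)-\E(S_n\mid O)\to0 .
\]
So the score of the conditional law of $\tilde X$ given $O$ tends to zero. Where $Z$
is observed, differentiating $f$ shows that this score is
\[
\frac{\tilde X-f(Z)}{f(Z)\{1-f(Z)\}}\,f'(Z)\,\{v_{n,W}(Z)-\ell_n(Z)\}.
\]
The function $\ell_n$ is affine. It comes from the changes of $d$ and $\rho$ and is
the same in both arms. Along a subsequence, $v_{n,w}-\ell_n\to0$ at almost every $z$
that is observed with positive probability in arm $w$.

\emph{Exact outcomes.} By~\eqref{eq:delta}, $v_{n,0}$ and $v_{n,1}$ converge in
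$\HH$, and we have just shown that the limits agree. Hence $D=0$, which
contradicts~\eqref{eq:Ds}.

\emph{Right-censoring under proportional hazards.} Let $z(x)=\Phi^{-1}(G(x))$, so
that $z'(x)=\kappa(z(x))$. The functions $k_n=(\ell_n\circ z)/z'$ belong to the span
$\mathcal L$ of $1/z'$ and $z/z'$. All sufficiently negative values are observed with
positive probability in both arms. By~\eqref{eq:v}, for almost all sufficiently
negative $x$,
\[
b_n(x)-k_n(x)\to0,\qquad b_n(x+\tau)-1-k_n(x)\to0 .
\]
So $k_n(x+\tau)-k_n(x)\to1$ almost everywhere on a half-line. A finite-dimensional
space is closed under such limits. Hence some $k\in\mathcal L$ satisfies
$k(x+\tau)-k(x)=1$ on a half-line, and then on all of $\RR$, because $k$ is real
analytic. This is impossible if $\tau=0$, and otherwise it makes $k$ unbounded as
$x\to\infty$. But $e^x=-\log\{1-\Phi(z)\}\sim z^2/2$, and so
$z'=e^x\{1-\Phi(z)\}/\phi(z)\sim z/2$. Every element of $\mathcal L$ is thus bounded
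as $x\to\infty$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:null}}

For $\tau=0$ and $\dot\tau=1$ we have
$v_w=\kappa\,(b\circ t-\pi_1)-(w-\pi_1)\kappa$. In the null case, $W$ is independent
of the rest of the data. The observed score is therefore
$-(W-\pi_1)\E(A\kappa\mid X,O)$ plus a term that does not involve $W$, and the two
are orthogonal. The second term vanishes for $b=\pi_1$, $u=0$ and $q=0$. This proves
the first claim. The second follows from $\E(A\kappa)^2=I_G+\lambda^2K_G$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Here $S$ itself is observed. Put $\Delta=v_1-v_0$ and $\bar v=\pi_0v_0+\pi_1v_1$.
Since $W$ is independent of $(U,Z)$,
\begin{equation}\label{eq:split}
\E S^2=\pi_0\pi_1\bigl\{\E(\delta\Delta)^2+\lambda^2\E\Delta^2\bigr\}
+\E(A\bar v+Bu+q)^2 .
\end{equation}
For $v\in\HH$ let $v^\circ=\sum_{m\ge2}[v]_mH_m$. Since $\cU_j$ contains the affine
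functions, $u_j\in\cU_j$ implies $u_j^\circ\in\cU_j$. By~\eqref{eq:div} and Mehler's
formula, $A\bar v^\circ+Bu^\circ$ is orthogonal to all polynomials of degree at most
two. The rest of $A\bar v+Bu+q$ is such a polynomial. It equals
$-\delta(\bar v-\bar v^\circ)(Z)$ plus an arbitrary element of $\cQ$, so its smallest
second moment is $\E\{\delta(\bar v-\bar v^\circ)\}^2$.

For $f=(u,v)$ we have the algebraic identity
\[
f^\top\Sigma^{-1}f=v^2+u^\top(\Gamma^{-1}-\beta\beta^\top)u
+\sigma^{-2}(\beta^\top u-Rv)^2 .
\]
The matrix $\Gamma^{-1}-\beta\beta^\top$ is positive semidefinite because
$\beta^\top\Gamma\beta=1$. By~\eqref{eq:div}, the infimum of the last term
in~\eqref{eq:split} over $u$ and $q$ is $\E(\delta\bar v)^2+\Psi(\bar v)$, where
\begin{equation}\label{eq:Psi}
\Psi(v)=\inf_{u_j=u_j^\circ\in\cU_j}\Bigl\{\sum_j\E u_j'^2
+\E\bigl[u^\top(\Gamma^{-1}-\beta\beta^\top)u\bigr]
+\sigma^{-2}\E\bigl(\beta^\top u(U)-Rv^\circ(Z)\bigr)^2\Bigr\}.
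\end{equation}
Since $\pi_0\pi_1\E(\delta\Delta)^2+\E(\delta\bar v)^2=\sum_w\pi_w\E(\delta v_w)^2$,
this proves~\eqref{eq:exact}.

For normal covariates only $u=0$ is allowed in~\eqref{eq:Psi}, so
$\gamma_m=\lambda^2$. For unrestricted margins, $\cU_j$ is dense in $\HH$.
By~\eqref{eq:div} and Mehler's formula,
$\E(\sS f)^2=\sum_m[f]_m^\top M_m[f]_m$. Minimizing each term over the first $J-1$
coordinates leaves $[v]_m^2/(M_m^{-1})_{JJ}$. The part $(m+1)[v]_m^2$ of this belongs
to $\E(\delta v)^2$, which gives the second formula for $\gamma_m$. For $J=2$, the
matrix $M_m$ has diagonal entries $\sigma^{-2}+m$ and off-diagonal entries
$\pm R^{m+1}\sigma^{-2}$, which gives the third.

It remains to prove~\eqref{eq:gain}, for which we may assume $R>0$. For $\dot\tau=1$
and any $\theta\in\RR$, \eqref{eq:delta} gives
\[
1=-\E\bigl[\{\varphi-\theta(W-\pi_1)s(Z)\}\,\delta v_W(Z)\bigr]
-\theta\pi_0\pi_1\E[s'\Delta].
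\]
The Cauchy--Schwarz inequality and~\eqref{eq:Ds} yield
\[
1\le\Bigl\{V_0-2\theta+\theta^2\pi_0\pi_1\bigl(I_G+\lambda^{-2}\E s'^2\bigr)\Bigr\}
\Bigl\{\sum_w\pi_w\E(\delta v_w)^2+\lambda^2\pi_0\pi_1\E\Delta^2\Bigr\}.
\]
By~\eqref{eq:exact} and $\Psi\ge0$, the first factor is at least $V$. Minimizing it
over $\theta$ gives~\eqref{eq:gain}. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}

Let $I^\lin=1/V^\lin$ and $I^\np=1/V^\np$. Write $B_1$ and $\cQ_1$ for the analogues
of $B$ and $\cQ$ with $\eta$ as the only covariate. Note that $U$ and $Z$ are
conditionally independent given $\eta$.

\paragraph{Part (a)}
The latent scores for one normal covariate are $Av_W+q$ with
$q\in\cQ_1\subseteq\cQ$. They are among the scores~\eqref{eq:score}, and their
conditional means given $(U,O)$ and given $(\eta,O)$ agree. Hence $I\le I^\lin$.

Conversely, take any score~\eqref{eq:score} and put
$\bar u(\eta)=\E(\beta^\top u(U)\mid\eta)$. By Mehler's formula, $\bar u\in\HH$, and
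$\bar u$ is affine if all $u_j$ are. For every polynomial $P$, integration by parts
gives
\[
\E\Bigl[P(\eta)\Bigl\{\sum_ju_j'(U_j)-u(U)^\top\Gamma^{-1}U\Bigr\}\Bigr]
=-\E[P'\bar u]=-\E[P\,\delta\bar u].
\]
It follows that
$\E(Bu\mid\eta,Z)=-\delta\bar u(\eta)+\bar u(\eta)R(Z-R\eta)/\sigma^2=B_1\bar u$.
Also $\E(q\mid\eta,Z)\in\cQ_1$. So $\E(S\mid\eta,O)$ is an observed score of the
model with one covariate, or a limit of such scores, with the same $\dot\tau$. By
Jensen's inequality $I\ge I^\np$, and $I\ge I^\lin$ for normal covariates. In the
null case, Lemma~\ref{lem:null} gives
$I=\pi_0\pi_1\E[\E(A\kappa\mid\eta,O)^2]=I^\lin$.

\paragraph{Part (b)}
By Theorem~\ref{thm:bounds}, $V(R)<V_0=V(0)$ for $R>0$. So let $0<R_1<R_2<1$.

\emph{Normal covariates and the null case.} By (a) it suffices to consider
$V^\lin$. Let $\eta$ have correlation $R_2$ with $Z$. Put $a=R_1/R_2$ and
$\eta'=a\eta+\sqrt{1-a^2}\,\varepsilon$, with independent standard normal
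$\varepsilon$. Then $\eta'$ has correlation $R_1$ with $Z$, and
\[
\E\Bigl[\frac{R_2(\eta-R_2Z)}{1-R_2^2}\Bigm|\eta',Z\Bigr]
=\frac{R_1(\eta'-R_1Z)}{1-R_1^2}.
\]
Thus conditioning on $(\eta',Z)$ maps $Av$ and $\cQ_1$ at $R_2$ to $Av$ and into
$\cQ_1$ at $R_1$. For the efficient score $S^*$ at $R_2$ we obtain
\[
I^\lin(R_1)\le\E\bigl[\E(S^*\mid\eta',O)^2\bigr]\le\E S^{*2}=I^\lin(R_2).
\]
Equality would make $S^*$ a function of $(\eta',O)$ as well as of $(\eta,O)$. Given
$O$, the pair $(\eta,\eta')$ has a positive density on $\RR^2$, so $S^*$ would be a
function of $O$ alone. Then $V^\lin(R_2)S^*$ would be an unadjusted influence
function, and $V^\lin(R_2)\ge V_0$. This contradicts Theorem~\ref{thm:bounds}(b).

\emph{Exact outcomes.} We first show that $\Psi(v)$ is nondecreasing in $R$. Replace
$u$ by $Ru$ in~\eqref{eq:Psi}, which does not change the range of the infimum. The
expression in braces becomes
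\[
R^2\Bigl\{\sum_j\E u_j'^2+\E\bigl[u^\top(\Gamma^{-1}-\beta\beta^\top)u\bigr]\Bigr\}
+\lambda^2\,\E\bigl(\beta^\top u(U)-v^\circ(Z)\bigr)^2 .
\]
The function $\bar u$ from part (a) does not depend on $R$, and
$\bar u=\bar u^\circ$. By Mehler's formula the last expectation equals
\[
\E\bigl(\beta^\top u(U)-\bar u(\eta)\bigr)^2+\sum_{m\ge2}\Bigl\{
\frac{1+R^m}2\bigl([\bar u]_m-[v]_m\bigr)^2
+\frac{1-R^m}2\bigl([\bar u]_m+[v]_m\bigr)^2\Bigr\}.
\]
The coefficients $R^2$, $\lambda^2$ and $\lambda^2(1+R^m)$ increase with $R$. So does
$\lambda^2(1-R^m)=R^2(1-R^m)/(1-R^2)$, because $(1-x^{m/2})/(1-x)$ is a difference
quotient of a convex function for $m\ge2$. Hence $\Psi(v)$ is nondecreasing in $R$.

Now take a minimizing sequence of directions at $R_2$, with scores $S_n\to S^*$.
By~\eqref{eq:split} applied to differences, $\Delta_n$ converges in $\HH$ to some
$\Delta^*$. The direction $(\dot\tau,b)=(1,\pi_1)$ has score $-(W-\pi_1)A\kappa$, so
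\[
-\pi_0\pi_1\,\E[A\Delta^*\,A\kappa]=I(R_2)>0 .
\]
Thus $\Delta^*\neq0$. Inserting the same functions $b_n$ in~\eqref{eq:exact} at $R_1$
gives
\[
I(R_1)\le I(R_2)-(\lambda_2^2-\lambda_1^2)\,\pi_0\pi_1\,\E\Delta^{*2}<I(R_2),
\]
where $\lambda_i$ is the value of $\lambda$ at $R_i$. \qed

\subsection{Proof of Corollary~\ref{cor:ls}}

For affine $b$ with slope $\gamma$, we have $\Delta=(\gamma\tau-1)\kappa$ and
$\bar v=\kappa\,(\alpha'+\gamma t)$, with $\alpha'$ free. Put
$a=\pi_0\pi_1(I_G+\lambda^2K_G)$. By~\eqref{eq:split} and~\eqref{eq:Psi},
\[
I=\min_\gamma\bigl\{a(\gamma\tau-1)^2+L\gamma^2\bigr\}
=\bigl(a^{-1}+\tau^2/L\bigr)^{-1}.
\]
For $G=\Phi$ we have $\kappa=1$ and $t(z)=z$. Then $I_G=K_G=1$, the term with $\Psi$
vanishes, and $L=\min_\alpha(\alpha^2+2)=2$. \qed

\section{Counterexamples}\label{app:counter}

\subsection{Proof of Theorem~\ref{thm:counter}(a)}

Let $G=\Phi$ with affine $\cB$. The treated arm is uncensored, and the control arm is
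right-censored at a fixed $c$. Let $X=1\{U>d\}$ with $d<0$, and let
$f(z)=\Prob(X=1\mid Z=z)$. Put
\[
z_0=\frac{\Cov(Z^2,f(Z)\mid Z>c)}{\Cov(Z,f(Z)\mid Z>c)} .
\]
As $c\to-\infty$, $z_0\to\E[Zf'(Z)]/\E f'(Z)=Rd<0$. Fix $c$ such that $c<z_0<0$, and
let $e(z)=z-z_0$.

For $\tau\neq0$, the direction with $\dot\tau=1$ and $b=e/\tau$ has
$v_0=v_1=e/\tau$. Since $e$ is affine, $Ae+\delta e(Z)\in\cQ$. We can therefore choose
$q$ so that $S=-\delta e(Z)/\tau=-(Z^2-z_0Z-1)/\tau$. By the choice of $z_0$,
$\E(S\mid Z>c,X)$ does not depend on $X$. So $\E(S\mid X,O)=\E(S\mid O)$, and it
remains to make this direction the minimizer for $I_0$.

Write $\langle v,\tilde v\rangle_w$ for the covariance of the unadjusted scores in arm
$w$. Orthogonality to the nuisance directions $b=1$ and $b=e$ means
\[
\pi_0\langle e,1\rangle_0+\pi_1\langle e,1\rangle_1=0,\qquad
\pi_0\langle e,e\rangle_0+\pi_1\langle e,e\rangle_1+\tau\pi_1\langle e,1\rangle_1=0 .
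\]
We have $\langle e,1\rangle_1=-z_0>0$. Integration by parts gives
\[
\langle e,1\rangle_0=\int_{-\infty}^ce(z)\phi(z)\,dz
+e(c)\phi(c)\{\E(Z\mid Z>c)-c\}<0,
\]
because $e<0$ on $(-\infty,c]$. The first equation thus determines an allocation
ratio, and the second a value $\tau\neq0$. For these, $I=I_0$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(b)}

Let $X=1\{U>0\}$. Choose the link with
$g(G^{-1}(x))=\min\{1,x/\epsilon,(1-x)/\epsilon\}$ for some $0<\epsilon<1/2$. Its
density is flat with exponential tails, and hence log-concave. Since
$\Prob(X=1\mid Z=z)=\Phi(\lambda z)$, Lemma~\ref{lem:null} gives
\[
\frac I{\pi_0\pi_1}=I_G+\lambda^2\int\frac{g(t(z))^2\,\iota(\lambda z)}{\phi(z)}\,dz .
\]
As $\epsilon\downarrow0$, the integral increases to
$\int\iota(\lambda z)/\phi(z)\,dz$. Since $\iota(y)\sim|y|\phi(y)$ as $|y|\to\infty$,
this limit is infinite for $\lambda=1$ and finite for $\lambda=2$. For small
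$\epsilon$, $I$ is therefore larger at $\lambda=1$ than at $\lambda=2$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(c)}

Let the event be $\{Z\le c\}$ with $c<0$, let $X=1\{U\le0\}$, and put
$f(z)=\Phi(-\lambda z)$. By Lemma~\ref{lem:null},
$I=\pi_0\pi_1\kappa(c)^2\phi(c)^2F(R)$, where
\[
F(R)=\sum_{x=0}^1\Prob(X=x\mid Z=c)^2
\Bigl\{\frac1{\Prob(X=x,Z\le c)}+\frac1{\Prob(X=x,Z>c)}\Bigr\}.
\]
First let $R\to1$. The terms with $x=0$ tend to zero. Indeed, their numerator is
$\Phi(\lambda c)^2$, while $\Prob(X=0,Z>c)\to1/2$ and
\[
\Prob(X=0,Z\le c)\ge\Phi(1.2\lambda c)\{\Phi(c)-\Phi(1.2c)\},\qquad
\Phi(\lambda c)^2/\Phi(1.2\lambda c)\to0 .
\]
Hence $F(R)\to1/\Phi(c)+1/\{1/2-\Phi(c)\}$, which is at most $1/\Phi(c)+3$ if
$\Phi(c)\le1/6$.

Next take $\lambda=1/|c|$ and put $\bar f=\E(f(Z)\mid Z\le c)$. The two terms with
$Z\le c$ give
\[
F(R)\ge\frac1{\Phi(c)}\Bigl\{1+\frac{(\bar f-f(c))^2}{\bar f(1-\bar f)}\Bigr\}
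\ge\frac{1+4(\bar f-f(c))^2}{\Phi(c)} .
\]
Here $\bar f-f(c)=\E[\Phi(1+(c-Z)/|c|)-\Phi(1)\mid Z\le c]$. Given $Z\le c$, the
variable $|c|(c-Z)$ tends in law to a standard exponential as $c\to-\infty$. By
Fatou's lemma, $\liminf c^2(\bar f-f(c))\ge\phi(1)$. Since $c^4\Phi(c)\to0$, we get
$F(R)-1/\Phi(c)\to\infty$. For sufficiently negative $c$, the information at
$\lambda=1/|c|$ thus exceeds its limit as $R\to1$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(d)}

Let $Y=1\{Z>c_W\}$ with $c_0=0$ and large $c_1=c$, and put $p=1-\Phi(c)$. A direction
changes the log-odds of the event in arm $w$ at an arbitrary rate $a_w$, and
$\dot\tau=a_1-a_0$. In arm $w$, let $y=(RU-c_w)/\sigma$, so that
$\Prob(Y=1\mid U)=\Phi(y)$. With $M=\Phi(1-\Phi)/\phi$, the observed score is
\begin{equation}\label{eq:binscore}
-\delta u(U)+\frac{\dot y}{M(y)}\{Y-\Phi(y)\},\qquad
\dot y=\lambda u(U)+\text{an affine function of }y .
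\end{equation}
If $\dot\Sigma=0$, then $\dot y=\{Ru(U)-v_w(c_w)\}/\sigma$.

\paragraph{The limit $R\to1$}
Take $a_0=0$, $a_1=1$ and $\dot\Sigma=0$. Let $u$ be smooth with compact support and
equal to the constant $v_w(c_w)$ near $c_w$, for $w=0,1$. The second moment of the
score is
\[
\E(\delta u)^2+\sum_w\pi_w\,\sigma^{-2}\,
\E\Bigl[\iota\Bigl(\frac{RU-c_w}\sigma\Bigr)\{Ru(U)-v_w(c_w)\}^2\Bigr].
\]
The sum tends to zero as $R\to1$. Near $c_w$ this is because $(1-R)^2/\sigma^2\to0$,
and elsewhere because $\iota$ decays exponentially.

Such $u$ are dense among the elements of $\HH$ with the prescribed values at $0$ and
$c$. By~\eqref{eq:delta}, these values only prescribe the integrals of
$\delta u\,\phi$ over three intervals of probabilities $1/2$, $1/2-p$ and $p$. The
integrals are $0$, $p(1-p)$ and $-p(1-p)$. Therefore
\[
\inf\E(\delta u)^2=p^2(1-p)^2\Bigl(\frac1p+\frac1{1/2-p}\Bigr)=p\{1+O(p)\}.
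\]
Choose $u$ within $p^2$ of this infimum. Whenever $u\in\cU_1$,
\begin{equation}\label{eq:limit}
\liminf_{R\to1}V(R)\ge\{1+O(p)\}/p .
\end{equation}

\paragraph{The value $\sigma=1/c$}
Consider any direction. In the treated arm, write the score as
$a_1(Y-p)+\zeta_Y(y)$, where $\zeta_Y$ is the score of the law of $U$ given $Y$. We
claim that there is an $\epsilon>0$, not depending on the direction or on the
allocation, such that for all large $c$,
\begin{equation}\label{eq:claim}
\E\,\zeta_Y(y)^2\ge\epsilon\,p\,a_1^2 .
\end{equation}

Compare with~\eqref{eq:binscore}, first by subtracting the cases $Y=1$ and $Y=0$ and
then by averaging over $Y$ given $U$. This gives
\[
\dot y=M\,(a_1+\zeta_1-\zeta_0),\qquad
-\delta u(U)=a_1(\Phi-p)+\Phi\zeta_1+(1-\Phi)\zeta_0 .
\]
Since $U=(c+y/c)/R$, we have $-\delta u(U)=\mathsf D_c\{\lambda u(U)\}$ for the
operator $\mathsf D_c=d/dy-(1+y/c^2)/R^2$. This operator maps affine functions to
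quadratic polynomials. Eliminating $u$, we find
\begin{equation}\label{eq:ode}
a_1(\Phi-\mathsf D_cM)=\mathsf D_c\{M(\zeta_1-\zeta_0)\}-\Phi\zeta_1-(1-\Phi)\zeta_0
+\text{a quadratic polynomial}.
\end{equation}
As $c\to\infty$, $\Phi-\mathsf D_cM$ converges locally uniformly to $\Phi-M'+M$. This
function has limits $0$ and $1$ at $-\infty$ and $\infty$, because $M$ and
$M'=1-2\Phi+yM$ both vanish there. So it is not a polynomial. Hence there is a smooth
$\chi$ with compact support $\mathcal K$ that is orthogonal to all quadratic
polynomials and satisfies $\int\chi\,(\Phi-M'+M)\,dy\neq0$.

Integrate~\eqref{eq:ode} against $\chi$, move the derivative on the right onto
$\chi$, and apply the Cauchy--Schwarz inequality. For large $c$ this gives
$a_1^2\le C\int_{\mathcal K}(\zeta_0^2+\zeta_1^2)\,dy$ with a fixed constant $C$. On
$\mathcal K$ we have $U^2=c^2+O(1)$. The density $\phi(U)/(cR)$ of $y$ is therefore
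at least a constant times $\phi(c)/c\ge p$. Both $\Phi$ and $1-\Phi$ are bounded away
from zero on $\mathcal K$. This proves~\eqref{eq:claim}.

\paragraph{Comparison}
By~\eqref{eq:claim}, the second moment of the observed score at $\sigma=1/c$ is at
least $\pi_0a_0^2/4+\pi_1(1+\epsilon)p(1-p)a_1^2$. Minimizing under $a_1-a_0=1$ gives
\[
V\le\frac4{\pi_0}+\frac1{\pi_1(1+\epsilon)\,p(1-p)} .
\]
Fix $\pi_1<1$ with $\pi_1(1+\epsilon)>1$. For large $c$, this bound is smaller than
the right-hand side of~\eqref{eq:limit}. The argument applies to every $\cU_1$ that
contains the affine functions and the single function $u$ chosen above. \qed

\end{document}
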